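# Deep surface electrode ion traps without excess micromotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a surface electrode ion trap can be deepened for loading without moving its minimum off the rf null. In a five-wire trap, one dc voltage gives 26 times the optimal unbiased depth, against a previously reported micromotion-free gain of 9.8. With more strips, the gain at fixed drive and ion height is unbounded in the pseudopotential approximation. The true limit is set by the rf amplitude and the largest local Mathieu parameter. At equal values of these, a single plane of electrodes can approach half the depth of an ideal quadrupole trap, and no geometry or static bias can exceed $\sqrt2$ times that depth.

---

Surface electrode traps [1] are easy to fabricate, but their shallow wells make them hard to load. The usual unit of depth is
$$U_0=\frac{Q^2V^2}{4m\Omega^2h^2},$$
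the depth of an ideal linear quadrupole with ion–electrode distance $h$. Here $Q$ and $m$ are the ion's charge and mass, and $V$ and $\Omega$ are the rf amplitude and angular frequency. Optimized four- and five-wire traps reach only $0.0091\,U_0$ [2,3].

Static fields can deepen the well. Pearson *et al.* [4] calculated that a biased top plate gives up to $0.29$ in a similar unit, with the electrode pitch in place of $h$. Brown *et al.* [5] used such a plate to raise a calculated depth from 1.0 to 5.4 eV for electron impact loading. The plate pushes the ions off the rf null, however, and a buffer gas was needed to offset the resulting heating. Wesenberg [2] showed that biasing the rf electrodes themselves keeps the ion on the null, and obtained a gain of 9.8, corresponding to at most about $0.09\,U_0$. This is the best micromotion-free figure we know for a linear trap in one plane. Other approaches use planar ring multipoles [6], a second wafer [7], or a three-dimensional loading zone [8].

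Here we give three analytical results. The first applies Wesenberg's bias to a five-wire geometry whose depth can be found exactly, and reaches $0.239\,U_0$. The second, our main result, is a family of planar traps with a single minimum, on the rf null, and arbitrarily large $D/U_0$. The third is a bound on the depth $D$ of any single-phase rf trap. It shows that this family approaches the optimum to within a factor $2\sqrt2$.

We use the pseudopotential approximation. Planar traps consist of long gapless strips in the plane $y=0$, and their depth is the transverse depth, as in Refs. [2,3]. The rf potential is $\phi\cos\Omega t$, where $\phi$ takes values in an interval of length $V$. In units with $Q^2/4m\Omega^2=1$, the secular potential is
$$\Phi=|\nabla\phi|^2+u,$$
where the static energy $u$ is harmonic. A *well* is a connected component of $\{\Phi<E\}$ that is bounded and does not touch the electrodes. Its depth is $E$ minus the minimum of $\Phi$ in it, and the depth of a trap is the supremum over its wells. We call a well *compensated* if it has only one local minimum and $\nabla\phi=0$ there. This rules out side wells in which cooled ions could collect.

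The approximation requires a small Mathieu parameter throughout the well, conventionally below about 0.3 [9]. Let $M$ be the largest operator norm of the Hessian of $\phi$ in the well, so that the largest Mathieu parameter is $q=2QM/m\Omega^2$. An ideal quadrupole with the same $q$ and $V$ has depth
$$D_q=qQV/8 .$$
In our units $U_0=V^2/h^2$ and $D_q=MV$. The standard four-wire trap has curvature $V/\pi h^2$ at its null [2], so its unbiased depth is below $0.03\,D_q$.

For planar traps we write $\eta=y+ix$ and represent gradients by $\Gamma[\Phi]=\partial_y\Phi-i\partial_x\Phi$. If $\phi=\mathrm{Re}\,W$ and $u=\mathrm{Re}\,U$ with $W$ and $U$ analytic in $\eta$, then
$$\Phi=|W'|^2+\mathrm{Re}\,U,\qquad \Gamma[\Phi]=2\overline{W'}\,W''+U', \tag{1}$$
and the Hessian of $\phi$ has norm $|W''|$.

Our five-wire trap has rf rails at $h/2<|x|<2h$, with the rest of the plane grounded. The rails carry the dc voltage $-BU_0/Q$, where $B=48\beta/25\pi$. We claim that for $1/7\le\beta\le3/\pi$ its wells are compensated and its depth is $(2B/\pi)\arctan(3/4)\,U_0$. At $\beta=3/\pi$ this is
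$$D=\frac{288\arctan(3/4)}{25\pi^3}\,U_0\approx0.239\,U_0 . \tag{2}$$

To show this, set $h=V=1$, $\mu=25/4$ and $S=\eta^2-1$. Summing the fields of the four edges gives
$$W'=-\frac{3}{\pi F},\qquad F=\frac{(\eta^2+\frac14)(\eta^2+4)}{\eta^2-1}=S+\mu+\frac{\mu}{S}.$$
The secular potential is $\Phi=|W'|^2-B\phi$. The null is at $\eta=1$, where $\phi=\phi_0=(2/\pi)\arctan(3/4)$. To second order about it,
$$\Phi=-B\phi_0+\left(\frac{24}{25\pi}\right)^2\left[(1-\beta)x^2+(1+\beta)(y-1)^2\right],$$
so the null is a minimum. By Eq. (1), any other critical point satisfies
$$F'=2\eta\left(1-\frac{\mu}{S^2}\right)=\frac{2\beta}{\mu}|F|^2 . \tag{3}$$

On the axis $x=0$, Eq. (3) requires $S>5/2$. Then $F\ge\mu+5$, $F>y^2+21/4>4y$ and $F'<2y$. These give $\beta<\mu/45<1/7$, which is excluded.

Off the axis, define
$$R=|\eta|^2,\quad N=|S|^2=(R+1)^2-4y^2,\quad n=\mu-N,\quad d=R^2-1 .$$
Using $\eta\bar S^2=R\bar\eta^3-2R\bar\eta+\eta$, the imaginary part of Eq. (3) becomes $N^2=\mu[(R+1)^2-4Ry^2]$. Two equivalent forms are
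$$Nn=4\mu y^2(R-1),\qquad N(\mu R-N)=\mu(R+1)^2(R-1). \tag{4}$$
The real part then gives
$$\beta=\frac{2yR}{R+1}\,\frac{\mu(\mu+N)}{\Pi},\qquad \Pi=N|F|^2=n^2+\mu dn+\mu d^2 . \tag{5}$$
If $R\le1$, then $0<N<4<\mu$, which contradicts the first form in Eq. (4). Hence $R>1$ and $n>0$. The second form has a real root $N$ only if $\mu R^2\ge4(R+1)^2(R-1)$, so $R<8/5$. Three ranges of $n$ remain.

First suppose $n\ge\mu/2$. Equation (4) gives $R-1\le NR/(R+1)^2\le N/4$, and therefore
$$\frac{\mu d}{N}=\mu-\frac{\mu+N}{R+1}\le\mu-\frac{4(\mu+N)}{8+N}\le\frac\mu2 .$$
Thus $d\le N/2$, and $\Pi-\mu(\mu+N)\le\frac{25}{32}N-\frac9{16}N^2<0.28$. Since $N\le\mu/2$, we also have
$$\left(\frac{2yR}{R+1}\right)^2=1+\frac{N[\mu R-N(R+1)]}{\mu(R+1)^2}\ge1 .$$
Equation (5) gives $\beta>0.99$, which is excluded.

For $n<\mu/2$, consider $\mu(R+1)^2(R-1)-N(\mu R-N)$ as a function of $R\ge1$. It is convex, negative at $R=1$, and equal to $(N-\mu/2)(N-\mu)<0$ at $R=3/2$. Hence $3/2<R<8/5$, which gives $y^2\ge n(\mu-n)/15$ and $\Pi\le n^2+9.75n+15.21$. By Eq. (5), $\beta>1$ whenever
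$$7.5\sqrt{\frac{n(\mu-n)}{15}}>\frac{n^2+9.75n+15.21}{12.5-n}.$$
The left side is concave and the right side is convex. The inequality holds at $n=0.1$ ($1.51>1.31$) and at $n=\mu/2$ ($6.05>5.92$). This excludes the second range, $0.1\le n<\mu/2$.

In the last range, $n<0.1$, we have $|F|^2<2.7$, and Eq. (3) gives $0<F'<0.87$. Consequently
$$|F''|=\left|\frac{F'}{\eta}+\frac{8\mu\eta^2}{S^3}\right|>4.8-0.87 .$$
A local minimum requires $|\partial_\eta^2\Phi|\le\partial_\eta\partial_{\bar\eta}\Phi$, which at a solution of Eq. (3) reads $|FF''-F'^2|\le|F'|^2$. That would imply $|F''|\le2F'^2/|F|=(4\beta/\mu)F'|F|<1$, a contradiction. The null is therefore the only local minimum.

On the rails $0<F\le\mu-2\sqrt\mu=5/4$, so $|W'|^2\ge144/25\pi^2\ge B$. Thus $\Phi\ge0$ on the whole electrode plane. Also $\Phi\to+\infty$ at the edges and $\Phi\to0$ at infinity. For $-B\phi_0<E<0$, every component of $\{\Phi<E\}$ is therefore a well and contains a local minimum, so there is exactly one component. It becomes unbounded at $E=0$, because $\Phi<0$ far up the axis. The depth is $B\phi_0$, which proves Eq. (2).

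Greater depths require a stronger barrier at the surface. Fine alternating rf strips, known as an rf carpet, provide one [9,10]. Simply adding a carpet to a trap is not enough, because the two rf fields interfere and create a row of extra nulls. We cancel this interference with a static potential.

The result is as follows. Fix $0<s<1$, the fraction of the rf voltage assigned to the central trap. For every sufficiently large $k$ there is a trap with finitely many coplanar strips, each dc biased and each at rf amplitude $0$ or $V$, that has a compensated well with
$$D\ge[1-o(1)]\,\frac{(1-s)^2k^2}{4}\,U_0
\quad\text{and}\quad
D\ge[1-o(1)]\,\frac{1-s}{2}\,D_q . \tag{6}$$
As $k\to\infty$, the rf curvature at the ion tends to $sV/4h^2$. At fixed drive and height, both secular frequencies tend to nonzero limits.

The first step is to construct the central trap. We allow smoothly varying surface potentials for now and replace them by strips at the end. Set $h=1$ and
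$$w=\frac{\eta-1}{\eta+1},\qquad g=\frac{d(w^2)}{d\eta}=w(1-w)^2=\frac{4(\eta-1)}{(\eta+1)^3}.$$
The map $w$ takes the vacuum to the unit disk. Write $\xi=\mathrm{Re}\,w$, $\sigma=|w|^2$ and $\tau=|1-w|^2=1+\sigma-2\xi$. The choice $W=w^2$, $U=w^2/2$ gives
$$\Phi_0=\sigma\tau^2+\xi^2-\sigma/2 .$$

Off the axis, $(\xi,\sigma)$ are local coordinates, and
$$\partial_\xi\Phi_0=2\xi-4\sigma\tau,\qquad \partial_\sigma\Phi_0=\tau^2+2\sigma\tau-\tfrac12 .$$
If both vanished, we would have $\xi=\frac12-\tau^2$, $\sigma=\tau-2\tau^2$ and $3\tau^2-4\tau^3=\frac12$. This is impossible, since $3\tau^2-4\tau^3\le\frac14$ for $\tau\ge0$. On the axis,
$$d\Phi_0/d\xi=2\xi\left[(1-\xi)^3(1-3\xi)+\tfrac12\right],$$
and the bracket is at least $7/16$. The only critical point in $y\ge0$ is thus the nondegenerate minimum at $\eta=1$.

On the surface, where $\sigma=1$, the derivative $\partial_x\Phi_0$ vanishes only at $\xi=-1$ and $\xi=4/5$. In the first case the derivative along the axis is negative, and in the second $\partial_\sigma\Phi_0=0.46$. Both give $\partial_y\Phi_0<0$. Hence $\Gamma[\Phi_0]\notin[0,\infty)$ on the surface. Physically, the force there never points straight down, so a vertical repulsion cannot balance it.

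We next close the well at large distances. With $p=\eta+1=\rho e^{i\theta}$, let
$$\Phi_1=\Phi_0+\epsilon\,\mathrm{Re}\,(2p^{1/2}+4p^{-1/2}).$$
The added term is harmonic, exceeds $\epsilon\rho^{1/2}$, and has zero gradient at $\eta=1$. Uniformly in $\epsilon>0$,
$$\Gamma[\Phi_1]=2p^{-2}[1+O(1/\rho)]+\epsilon p^{-1/2}[1+O(1/\rho)] .$$
Since $|\theta|<\pi/2$, the phases of the two leading terms differ by less than $3\pi/4$. They therefore cannot cancel beyond some radius $\rho_0$ independent of $\epsilon$. Far out along the surface their phases tend to $\mp\pi$ and $\mp\pi/4$, so the phase of their sum stays away from zero. For $\rho\le\rho_0$, the properties of $\Phi_0$ persist for small $\epsilon$ by compactness.

Fix such an $\epsilon$, and let $c$ and $C$ denote positive constants independent of $k$. The only critical point of $\Phi_1$ is the nondegenerate minimum at $\eta=1$, and $|\nabla\Phi_1|\ge c\rho^{-1/2}$ outside a small fixed disk around it. The phase of $\Gamma[\Phi_1]$ is bounded away from zero in some layer $0\le y\le y_1<1/2$. In that layer,
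$$|\Gamma[\Phi_1]-t|\ge c\,(\rho^{-1/2}+t)\qquad\text{for all }t\ge0 . \tag{7}$$

We now add the carpet. With $A=(1-s)/s$, take
$$W=w^2-Ae^{-k\eta},\qquad W'=g+b,\qquad b=Ake^{-k\eta}.$$
Then $|\phi|\le1+A$, so we may set $V=2(1+A)=2/s$. The interference term in $|W'|^2$ is $2\,\mathrm{Re}[b(\eta)g(\bar\eta)]$. On the surface $\bar\eta=-\eta$, which suggests cancelling it with $b(\eta)g(-\eta)$. This function has a triple pole at $\eta=1$, but its principal part has coefficients of size $O(k^3e^{-k})$. Let $Z$ be the entire function left after subtracting that principal part, and add $-2\,\mathrm{Re}\,Z$ to the static energy. The secular potential becomes
$$\Phi=\Phi_1+A^2k^2e^{-2ky}+\Psi,\qquad \Psi=2\,\mathrm{Re}[b(\eta)g(\bar\eta)-Z(\eta)] . \tag{8}$$
We examine it on the compact region $K=\{y\ge k^{-2},\ \rho\le k^5\}$.

For $y\ge y_1$, the last two terms of Eq. (8) and their first two derivatives are uniformly exponentially small in $k$. For $Z$ near $\eta=1$, this follows from Cauchy's formula on $|\eta-1|=1/2$. Away from its minimum, $\Phi_1$ has gradient at least $ck^{-5/2}$ on $K$. This part of $K$ therefore contains exactly one critical point, a minimum exponentially close to $\eta=1$.

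For $y\le y_1$, the points $\bar\eta$ and $-\eta$ differ by $2y$, and $|g'|\le C\rho^{-3}$ on the segment between them. Thus $|\Psi|\le C$ and
$$|\nabla\Psi|\le C\rho^{-3}k(1+ky)e^{-ky}+Ck^3e^{-k}.$$
Equation (7) with $t=2A^2k^3e^{-2ky}$ gives
$$|\nabla(\Phi-\Psi)|\ge c\,(\rho^{-1/2}+k^3e^{-2ky})\ge c\,\rho^{-3/10}k^{6/5}e^{-4ky/5},$$
where the last step uses $X+Y\ge X^{3/5}Y^{2/5}$. It follows that
$$\frac{|\nabla\Psi|}{|\nabla(\Phi-\Psi)|}\le Ck^{-1/5}(1+ky)e^{-ky/5}+Ck^{11/2}e^{-k},$$
which tends to zero uniformly. For large $k$, this part of $K$ contains no critical point.

On the lower edge of $K$ we have $\Phi\ge A^2k^2e^{-2/k}-C$, and on its arc $\Phi\ge\epsilon k^{5/2}-C$. The value at the minimum is $O(1)$. Hence $K$ contains a well with a single critical point and
$$D\ge[1-o(1)]A^2k^2,\qquad M\le Ak^2+C .$$
Since $A/V=(1-s)/2$, these are the inequalities of Eq. (6). The field $W'$ has a simple zero exponentially close to $\eta=1$, where $|W''|\to g'(1)=1/2=sV/4$. The Hessian of $\Phi$ there tends to that of $\Phi_1$.

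It remains to use real electrodes and to place the minimum exactly on the null. Divide a long interval of the surface into narrow cells, and cover a fraction $\frac12+\phi/V$ of each with an rf strip. As the interval grows and the cells shrink, this bounded pattern converges weakly to $\phi+V/2$. Its Poisson integral then converges uniformly on $K$, with all derivatives. The static energy is continuous up to the surface and grows as $O(\rho^{1/2})$, so it too is the Poisson integral of its surface values. Piecewise constant biases approximate it in the same sense.

Choose both approximations accurate to $e^{-k}$ on $K$ through third derivatives. The simple rf zero persists, and the static field there is exponentially small. Cancel that field with exponentially small biases on two fixed intervals whose fields at the ion are linearly independent. All the gradient margins above are at least a fixed power of $1/k$, so the critical point remains unique. The rf null is now a critical point, and must therefore be the minimum. Rescaling lengths and voltages completes the proof of Eq. (6).

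No design can improve on the second inequality in Eq. (6) by more than a constant factor. Adiabatic limits on depth are known for ideal multipoles [9,11]. The following bound holds for any well in two or three dimensions, with arbitrary electrodes and static fields. If $P_0$ is the mean micromotion energy at the minimum, then
$$D(D+2P_0)\le2D_q^2 . \tag{9}$$

To derive it, shift $\phi$ so that $|\phi|\le V/2$. Let $P=|\nabla\phi|^2$, and let $H$ be the Hessian of $\phi$. Because $H$ is traceless and at most $3\times3$, $\mathrm{tr}\,H^2\le2M^2$. Therefore
$$\nabla^2(P^2)=4P\,\mathrm{tr}\,H^2+8|H\nabla\phi|^2\le16M^2P=8M^2\,\nabla^2(\phi^2).$$
With $\lambda=D+P_0$, the function
$$T=P^2-2\lambda(E-u)+\lambda^2-8M^2\phi^2$$
is thus superharmonic in the well. On the boundary $E-u=P$, so $T\ge-2M^2V^2$ there, and hence everywhere inside. At the minimum of $\Phi$ we have $E-u=\lambda$, so $T\le P_0^2-\lambda^2$. This proves Eq. (9). In particular $D\le\sqrt2\,D_q$, and displacing the ion from the null only lowers this ceiling.

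For scale, consider $^{88}\mathrm{Sr}^+$ at $V=1260$ V, the amplitude for which Ref. [5] calculated 5.4 eV. Take $h=1$ mm and $\Omega/2\pi=20$ MHz, so that $U_0=27.6$ eV and the optimal unbiased depth is 0.25 eV. Equation (2) gives 6.6 eV at a rail bias of $-16.1$ V, with the minimum on the null. The local Mathieu parameter is 0.054 at the ion but grows toward the rails; it is 0.26 at $x=y=h/2$. The full gain thus requires a small central value. At the same amplitude and $q=0.3$, the planar family of Eq. (6) approaches 23.6 eV, while Eq. (9) excludes any trap deeper than 67 eV.

In the five-wire trap, the bias can be ramped down after loading without moving the minimum. Its cost is a softer horizontal mode, whose frequency is multiplied by $\sqrt{1-\beta}$, or 0.21 at full bias. At $\beta=0.8$ this factor is 0.45 and the depth is still $0.20\,U_0$. A stray potential that varies by $\delta V$ across the well lowers the barrier by at most $Q\,\delta V$. The displacement it causes must still be compensated, for example as in Ref. [5].

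These results concern the secular potential, and we make no prediction of loading rates or cloud lifetimes. Equation (6) is an existence result. Its wells have radius $O(k^4h)$, and we have not minimized the number of strips or the dc voltages. Holding $q$, $V$ and $h$ fixed as $k$ grows requires $\Omega\propto k$, which lowers the secular frequencies and keeps the absolute depth finite. The best possible planar value of $D/D_q$ lies between $1/2$ and $\sqrt2$ and remains undetermined.

In summary, a deep surface electrode trap does not require excess micromotion. One bias voltage on a five-wire trap gives more than 2.6 times the depth of Wesenberg's biased design. Adding an rf carpet and cancelling its interference gives a single well, with its minimum on the rf null, whose depth is within a constant factor of the limit for any geometry.
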